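\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Kol}{Kol}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\bf Gaussian Calibration of the Classification Independence Test without Non-degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
The independence test of Cai, Lei and Roeder trains a classifier on one part of the data and computes a rank-sum statistic on the remaining $n$ observations. Its Gaussian null limit was proved under the condition $n^{1/3}\sigma^2\to\infty$, where $\sigma^2$ is the variance of a linear projection. We keep the rank-sum statistic, replace its variance estimator, and prove a Berry--Esseen bound that has an absolute constant and does not require $\sigma>0$. For every fixed continuous score, either the score ignores one of the two variables or the studentized statistic is standard normal up to an error $O(n^{-1/2})$. Uniformly over all classifiers the error is $O(1/(\sqrt n\sigma))$, and this order is optimal. A change of estimator is necessary, since the original one works if and only if $\sqrt n\sigma^2\to\infty$. A continuity correction gives finite-sample level control for every classifier.

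\medskip
\noindent{\it Key words and phrases:} Test of independence, Berry--Esseen bound, degenerate $U$-statistic, self-normalization.

\section{Introduction}

Dependence between two high dimensional vectors $X$ and $Y$ is hard to detect when only a few coordinates carry it. Cai, Lei and Roeder (2024), henceforth CLR, leave the search for these coordinates to a classifier. One part of the sample is used to learn a score $\theta(x,y)$ that separates the joint law from the product of the marginals. On the other part, of size $n$, a rank-sum statistic $R$ compares the scores of the observed pairs with those of cyclically shifted pairs. After studentization, $R$ is referred to the normal table, so no resampling is needed.

The main theorem of CLR (Theorem 3.1 in the arXiv version) justifies this calibration when the score is continuous and the projection of $\sqrt nR$ has variance $\sigma^2>0$. It gives a Berry--Esseen bound of order $n^{-1/4}\sigma^{-3/2}$ for the projection, and asymptotic normality of the test statistic when $n^{1/3}\sigma^2\to\infty$. CLR remark that a theorem of Jirak (2016) improves the rate for the projection to $n^{-1/2}$ and the condition to $\sqrt n\sigma^2\to\infty$. These conditions concern the output of a learning algorithm run on data without signal, which the user cannot control. Even a linear score can have $\sigma=0$.

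The general theory of normal approximation does not remove the difficulty. For the projection with known variance, Chen and Shao (2004) give the order $1/(\sqrt n\sigma)$. Zhang (2021) and Cai, Shao and Zhang (2026) treat self-normalized sums of locally dependent variables, but here the projection is unobserved and need not dominate $R$. The bounds for studentized $U$-statistics of Leung, Shao and Zhang (2023) and Jirak and Wu (2026) assume a non-degenerate projection. For degenerate statistics, Kim and Ramdas (2024) discovered that a random studentizer can produce a Gaussian limit, provided the statistic is rebuilt on a further sample split. LeMinh (2026) obtains Gaussian inference across degeneracy orders for $U$-statistics of exchangeable arrays.

This paper shows that the effect found by Kim and Ramdas is available for $R$ itself, with no further split and at the optimal rate. The results are as follows.

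(i) {\it No non-degeneracy condition.} With a new variance estimator, the test statistic satisfies one Berry--Esseen bound covering the non-degenerate case, the degenerate case and the transition between them (Theorem \ref{thm:main}). For a fixed continuous score the error is $O(n^{-1/2})$, unless the score is a function of $x$ alone or of $y$ alone. In that case $R$ is constant.

(ii) {\it Optimal uniform rate.} For every classifier the error is at most $C/(\sqrt n\sigma)$. No choice of denominator does better (Theorem \ref{thm:sharp}).

(iii) {\it The exact range of the original test.} The statistic of CLR has error at most $C/(\sqrt n\sigma^2)$. If $\sqrt n\sigma^2$ stays bounded, its variance estimate is negative with non-vanishing probability (Theorem \ref{thm:old}).

(iv) {\it Finite-sample level.} After a shift of $R$ by a constant multiple of $1/n$, the Gaussian critical value is valid for all sample sizes, classifiers and null distributions (Theorem \ref{thm:level}).

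The proofs use the exchangeable pair inequality of Shao and Zhang (2019), in the antisymmetric form of Zhang (2022). The new ingredients are a symmetry that cancels the effect of the random normalizer, and a small-ball estimate for that normalizer which is uniform over classifiers.

\section{Studentization by Double Differences}

\subsection{Preliminaries and basic ideas}

We condition on the training data throughout, so $\theta$ is a fixed measurable function. The test sample $(X_i,Y_i)$, $i\in\mathbb Z_n$, $n\ge2$, is i.i.d., and under $H_0$ its law is $\cP=\cP_X\times\cP_Y$. Put
\[
A_i=(X_i,Y_i),\quad B_i=(X_{i-1},Y_i),\quad
k(z,z')=\I\{\theta(z)>\theta(z')\}+\tfrac12\I\{\theta(z)=\theta(z')\}.
\]
The rank-sum statistic is $R=n^{-2}\sum_{i,j}k(B_j,A_i)$, and small values are evidence against $H_0$. We call $\theta$ {\it continuous} if $\theta(X,Y)$ has no atoms under $\cP$. CLR count ties as zero, which for a continuous score changes $R$ by at most $1/n$.

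Norms $\|\phi\|_p$ and the inner product $\langle\cdot,\cdot\rangle$ refer to $\cP$. The interaction part of a function $\phi$ is
\[
\wt\phi(x,y)=\phi(x,y)-\int\phi(x,\cdot)\,d\cP_Y-\int\phi(\cdot,y)\,d\cP_X+\int\phi\,d\cP .
\]
The population and pooled empirical ranks of a point $z$ are
\[
f(z)=\int k(z,z')\,d\cP(z'),\qquad H(z)=\frac1{2n}\sum_j\{k(z,A_j)+k(z,B_j)\}.
\]
For a continuous score, $f(X,Y)$ is uniform on $[0,1]$ under $\cP$. Define
\[
L(\phi)=\sum_i\{\phi(B_i)-\phi(A_i)\},\qquad
d_i(\phi)=\phi(A_{i-1})+\phi(A_i)-\phi(B_i)-\phi(X_i,Y_{i-1}).
\]
Both depend on $\phi$ only through $\wt\phi$. Under $H_0$, for nonrandom $\phi$,
\begin{equation}\label{eq:basic}
\E L(\phi)^2=2n\|\wt\phi\|_2^2,\qquad \E d_i(\phi)^2=4\|\wt\phi\|_2^2 .
\end{equation}
Since $k(z,z')+k(z',z)=1$, we have the exact identity
\[
n(R-\tfrac12)=L(H).
\]

The approach of CLR replaces $H$ by $f$. The resulting variance, their $\sigma_*^2$, is
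\[
\sigma^2=2\|\wt f\|_2^2 .
\]
The replacement is inaccurate when $\wt f$ is as small as the sampling error of $H$. However, $H$ is built from the sum of the empirical measures of the $A_i$ and the $B_i$, while $L$ is their difference. Under $H_0$ the sum and the difference are uncorrelated. This suggests treating $H$ as an independent random score and estimating $2\|\wt H\|_2^2$, whether or not that quantity is close to a constant.

\subsection{The variance estimator}

In view of \eqref{eq:basic}, set
\begin{equation}\label{eq:T}
\wh\tau^2=\frac1{2n}\sum_i d_i(H)^2,\qquad T=\frac{\sqrt n\,(R-1/2)}{\wh\tau}.
\end{equation}
Here and below, a studentized ratio is set to zero if its variance estimate is not positive. The procedure has three steps.
\begin{enumerate}
\item Train $\theta$ on the first part of the data, by any method.
\item On the second part, score the $3n$ points $(X_i,Y_i)$, $(X_{i-1},Y_i)$ and $(X_i,Y_{i-1})$.
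\item Compute $R$ and $\wh\tau$, and report the $p$-value $\Phi(T)$.
\end{enumerate}
Compared with CLR, this takes $n$ more evaluations of the classifier. The ranks cost $O(n\log n)$ operations.

\section{Theoretical Justifications}

Write $\Kol(W)=\sup_s|\P(W\le s)-\Phi(s)|$. The letters $C$ and $c$ denote positive absolute constants, and subscripts indicate dependence on parameters. Since the constants do not depend on $\theta$, the upper bounds can be averaged over the training data.

\subsection{Null distribution of the test statistic}

Besides $\sigma^2$ we need a second measure of interaction, and a Lyapunov-type ratio:
\[
\omega=\int\big\|\wt{k(\cdot,z')}\big\|_2^2\,d\cP(z'),\qquad
\Lambda^2=n\sigma^2+\omega,\qquad
\delta_n=\frac{\sqrt n\,\|\wt f\|_4^2}{\Lambda^2}+\frac1{\sqrt n\,\Lambda}.
\]
We have $\sigma^2/2\le\omega\le1/4$. A bound with a zero denominator is read as $+\infty$.

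\begin{theorem}\label{thm:main}
Under $H_0$, the following hold for every $n\ge2$ and every $\cP$.
\begin{enumerate}
\item[(a)] For every continuous score, $\Kol(T)\le C\delta_n$.
\item[(b)] For every score, $\Kol(T)\le C/(\sqrt n\,\sigma)$.
\end{enumerate}
\end{theorem}

Part (a) determines exactly which fixed continuous scores have a Gaussian limit.

\begin{corollary}\label{cor}
Fix $\cP$ and a continuous score. Under $H_0$, exactly one of the following holds.
\begin{enumerate}
\item[(a)] The score is $\cP$-almost surely a function of $x$ alone or of $y$ alone, and $R=1/2$ almost surely.
\item[(b)] $\omega>0$ and $\Kol(T)=O(n^{-1/2})$. In particular, if $\sigma=0$ then $\Kol(T)\le C/\sqrt{n\omega}$.
\end{enumerate}
\end{corollary}

\begin{remark}
If $\|\wt f\|_4^2\le\kappa\sigma^2$, then $\delta_n\le(\kappa+\omega^{-1/2})/\sqrt n$ whatever the value of $\sigma$. The parametric rate therefore persists through the transition to degeneracy.
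\end{remark}

\begin{remark}
Atoms can be removed by random tie-breaking, as CLR suggest. Attach independent uniform variables $\zeta$ to each $X_i$ and $\zeta'$ to each $Y_i$, and order points lexicographically by $(\theta,\ \zeta+\zeta'\bmod1)$. The proof of part (a) uses only the ordering of the points and the uniformity of $f$, so it covers this ordering.
\end{remark}

\subsection{Sharpness}

\begin{theorem}\label{thm:sharp}
Let $X$ and $Y$ be independent.
\begin{enumerate}
\item[(a)] Let $X\sim U(0,1)$, $Y\sim{\rm Bernoulli}(1/2)$ and $\theta=x+y\,\I\{x\le p\}$, where $0<p\le p_0$ for a small absolute constant $p_0$. This score is continuous, $\sigma^2\asymp p$, and
$\Kol(T)\ge c\min\{1,1/(\sqrt n\sigma)\}$.
\item[(b)] For each $\sigma^2\in(0,1/32]$ there are a law $\cP$ and a two-valued score such that every statistic $W$ that vanishes on $\{R=1/2\}$ has $\Kol(W)\ge\frac12(1+32n\sigma^2)^{-1/2}$.
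\item[(c)] There is a sequence of laws and continuous scores with $\sigma=0$ and $\omega>0$ for which $T$ converges in distribution to $N(0,8/3)$.
\end{enumerate}
\end{theorem}

Thus both bounds in Theorem \ref{thm:main} are attained, and the second term of $\delta_n$ cannot be deleted.

We next consider the variance estimator of CLR. With $\wh h(z)=\frac12-n^{-1}\sum_j\I\{\theta(B_j)\le\theta(z)\}$, it is
\[
\wh\sigma^2=\frac16-\frac2n\sum_i\wh h(B_i)\{\wh h(A_{i-1})+\wh h(A_i)\}.
\]

\begin{theorem}\label{thm:old}
Assume $H_0$ and a continuous score. The score and $\cP$ may depend on $n$.
\begin{enumerate}
\item[(a)] $\Kol\{\sqrt n(R-1/2)/\wh\sigma\}\le C/(\sqrt n\,\sigma^2)$, also when ties in $R$ are counted as zero.
\item[(b)] If $\limsup\sqrt n\sigma^2\le\kappa<\infty$, then $\liminf\P(\wh\sigma^2<0)\ge\Phi(-6\kappa)$.
\end{enumerate}
\end{theorem}

Applying (b) along subsequences shows that $\sqrt n\sigma^2\to\infty$, the sufficient condition anticipated by CLR, is necessary for every sequence of continuous scores.

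\subsection{Finite-sample level}

Uniform normality over all classifiers is impossible, by Theorem \ref{thm:sharp}. Uniform validity is possible. Let $z_\alpha=\Phi^{-1}(1-\alpha)$.

\begin{theorem}\label{thm:level}
For each $\alpha\in(0,1/2)$ there is $c_\alpha<\infty$ such that, under $H_0$, for all $n\ge2$, all $\cP$ and all scores,
\[
\P\Big(R<\frac12-\frac{z_\alpha\wh\tau}{\sqrt n}-\frac{c_\alpha}n\Big)\le\alpha .
\]
\end{theorem}

\begin{remark}
Using $\log n$ in place of $c_\alpha$ gives level $\alpha$ for all $n$ beyond a threshold that depends only on $\alpha$. Consistency is retained. Indeed, let $\mu=\E k(Z',Z)$, where $Z$ follows the joint law and $Z'\sim\cP$ is independent of $Z$. Then $\E R=\mu+O(1/n)$, changing one observation changes $R$ by $O(1/n)$, and $\wh\tau^2\le2$. Hence the power tends to one whenever $\sqrt n(1/2-\mu)\to\infty$.
\end{remark}

\section{Examples}

Both examples use linear scores, which give the same ranks as logistic regression.

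{\bf A binary covariate.} Let $X\sim{\rm Bernoulli}(1/2)$, $Y\sim U(0,1)$ and $\theta=x+y$. Then $f=(x+y)/2$ is additive, so $\sigma=0$ and the theorem of CLR does not apply. By Theorem \ref{thm:old}, $\wh\sigma^2$ is negative with limiting probability at least $1/2$. On the other hand $\omega=1/24$, so $\Kol(T)\le Cn^{-1/2}$.

{\bf Gaussian covariates.} Let $X,Y$ be standard normal and $\theta=x+\epsilon y$ with $0<\epsilon\le1$. Then $f=\Phi(\theta/\sqrt{1+\epsilon^2})$. With $\varrho=\epsilon^2/(1+\epsilon^2)$, the arcsine formula for Gaussian orthant probabilities gives
\[
\sigma^2=\frac16-\frac1\pi\Big(\arcsin\frac\varrho2+\arcsin\frac{1-\varrho}2\Big)\asymp\epsilon^2 .
\]
Even at $\epsilon=1$ this is only about $0.0058$. Since $f$ is within $\epsilon|y|$ of a function of $x$, we have $\|\wt f\|_4\le C\epsilon$, and so
\[
\Kol(T)\le C\{n^{-1/2}+(n\epsilon)^{-1}\}.
\]
The theorem of CLR covers $\epsilon\gg n^{-1/6}$, and their estimator works exactly when $\epsilon\gg n^{-1/4}$. The statistic $T$ is asymptotically normal for $\epsilon\gg n^{-1}$.

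\section{Discussion}

The non-degeneracy condition in the classification test comes from the variance estimator. With the estimator \eqref{eq:T}, every fixed continuous score that uses both variables has a Gaussian null limit at the parametric rate.

Some questions remain open. We have not computed the absolute constants, so Theorem \ref{thm:level} does not supply a numerical value of $c_\alpha$. Permuting the held-out responses gives exact level in small samples, at the price of resampling. The second term of $\delta_n$ cannot be removed, but we do not claim that its order is optimal for every $\omega$. Nor do we claim that $\delta_n\to0$ is necessary for normality along every sequence of scores. Finally, the example in Theorem \ref{thm:sharp}(c) shows that the correction in Theorem \ref{thm:level} is needed for scores extremely close to a function of one variable. A finer estimator might calibrate that regime exactly.

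\appendix

\section{Technical Lemmas}

Throughout the appendix $H_0$ holds, and distances between indices are cyclic. For a random variable $W$, write $W=O_\infty(\epsilon)$ if $\|W\|_{L^p}\le C_p\epsilon$ for all $p<\infty$. Write $W=O_2(\epsilon)$ if this holds for all $p<2$. By H\"older's inequality, $O_\infty(1)\,O_2(\epsilon)=O_2(\epsilon)$.

The $A_j$ are i.i.d., and so are the $B_j$. Put $H_A=n^{-1}\sum_jk(\cdot,A_j)$ and define $H_B$ likewise. The Dvoretzky--Kiefer--Wolfowitz inequality (Massart, 1990) gives
\begin{equation}\label{eq:dkw}
\|H_A-f\|_\infty+\|H_B-f\|_\infty=O_\infty(n^{-1/2}).
\end{equation}
Let
\[
b_0(z,z')=\wt{k(\cdot,z')}(z)-\wt f(z).
\]
This kernel has mean zero in each argument, $|b_0|\le4$, and $\|b_0\|_2^2\le\omega$.

\paragraph{Rescaling and truncation.}
Fix $\delta$ with $\delta_n\le\delta\le\delta_0$, where $\delta_0\le10^{-10}$ is a small absolute constant. Considering the cases $n\sigma^2\ge\omega$ and $n\sigma^2<\omega$ shows that $\delta_n\ge1/(4\sqrt n)$. In particular $n$ is large. Put
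\[
\lambda=\sqrt\omega/\Lambda,\qquad f_0=\wt f\,\I\{|\wt f|\le\Lambda\},\qquad a=\wt{f_0}/\Lambda,\qquad b=b_0/\Lambda .
\]
The definition of $\delta_n$ gives
\begin{equation}\label{eq:ab}
\begin{gathered}
\|a\|_\infty\le4,\qquad n\|a\|_2^2\le1,\qquad n\|a\|_4^4\le C\delta^2,\qquad \sqrt n\,\|a-\wt f/\Lambda\|_2\le\delta,\\
\|b\|_2\le\lambda\le1,\qquad \|b\|_\infty\le4\delta\sqrt n .
\end{gathered}
\end{equation}
Define the random functions
\[
\begin{gathered}
U=\frac1{2n}\sum_j\{b(\cdot,B_j)+b(\cdot,A_j)\}=\frac{\wt H-\wt f}\Lambda,\qquad J=a+U,\\
G=\frac1{2n}\sum_j\{b(B_j,\cdot)-b(A_j,\cdot)\},\qquad K(z)=2\langle J,b(\cdot,z)\rangle,
\end{gathered}
\]
and the random variables
\[
S=L(J),\qquad \wh V=\tfrac12\sum_id_i(J)^2,\qquad V=2n\|J\|_2^2,\qquad N=(V+\delta)^{1/2}.
\]
Note that $\wt J=J$. The probability that $|\wt f|>\Lambda$ at one of the $3n$ scored points is at most $3n\|\wt f\|_4^4/\Lambda^4\le3\delta^2$. Outside this event,
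\begin{equation}\label{eq:trunc}
S=n(R-1/2)/\Lambda,\qquad \wh V=n\wh\tau^2/\Lambda^2 .
\end{equation}

\paragraph{Resampling.}
Let $Y_i'$, $i\in\mathbb Z_n$, be independent copies of $Y$, and let $\E'$ denote expectation over them. A superscript $i$ means that $Y_i$ is replaced by $Y_i'$, and $\Delta_iW=W-W^i$. For arrays $x=(x_i)$ and $y=(y_i)$, write
\[
[x,y]=\sum_i\E'x_iy_i,\qquad [x]=[x,x]^{1/2}.
\]
Define
\[
\begin{aligned}
\xi_i(\phi)&=\phi(B_i)-\phi(A_i)-\phi(X_{i-1},Y_i')+\phi(X_i,Y_i'),\\
\eta_i(\phi)&=\phi(B_i)+\phi(A_i)-\phi(X_{i-1},Y_i')-\phi(X_i,Y_i').
\end{aligned}
\]
A random $\phi$ is held fixed in these expressions. The proof rests on two symmetries.
\begin{enumerate}
\item[(S1)] Exchanging $X_{i-1}$ and $X_i$ changes the sign of $\xi_i$ and preserves $\eta_i$.
\item[(S2)] Exchanging $Y_i$ and $Y_i'$ changes the signs of both.
\end{enumerate}

{\it Window} $i$ consists of the triples $(X_l,Y_l,Y_l')$ for $l\in\{i-1,i\}$. Let $|\phi|_i$ be $\|\phi\|_2$ plus the sum of $|\phi|$ over the eight points $(x,y)$ that can be formed from window $i$. Put
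\[
\beta(z)=\|b(\cdot,z)\|_2,\qquad \rho_i=|\beta|_i/\sqrt n\le C\delta,
\]
\[
t_i=n^{-1/2}+\rho_{i-1}+\rho_i+\rho_{i+1}+|J|_i+|G|_i+|K|_i .
\]
Each of $U,J,G,K$ is a nonrandom function plus a sum over $j$ of functions determined by window $j$. By \eqref{eq:ab} and Cauchy--Schwarz, the $j$th summand has supremum norm
\begin{equation}\label{eq:summand}
\text{at most } C\delta/\sqrt n\ \text{ for }U,J,G,\qquad\text{at most } C\delta\rho_j\ \text{ for }K .
\end{equation}
Since $\Delta_iJ(z)=\eta_i\{b(z,\cdot)\}/(2n)$, direct expansion gives
\begin{equation}\label{eq:incr}
\begin{gathered}
\Delta_iS=\xi_i(J)+\eta_i(G)-\xi_i(\Delta_iJ),\qquad \Delta_iV=\eta_i(K)-2n\|\Delta_iJ\|_2^2,\\
\|\Delta_iJ\|_\infty\le C\delta/\sqrt n,\qquad \sqrt n\,\|\Delta_iJ\|_2\le\rho_i .
\end{gathered}
\end{equation}
Also $\sum_i\E'\xi_i(J)=S$, because $\wt J=J$. Finally put $\Theta=\sum_i\E'\xi_i(\Delta_iJ)$.

\medskip
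The first lemma is Theorem 4.1 of Zhang (2022), up to a constant and without the normalization of $W$ imposed there.

\begin{lemma}\label{lem:stein}
Let $W$ be a bounded function of the sample. Let $D_i$ be a bounded function of the sample and $Y_i'$ that changes sign when $Y_i$ and $Y_i'$ are exchanged. Then
\[
\Kol(W)\le\E\Big|W-\sum_i\E'D_i\Big|+\E\big|1-\tfrac12[D,\Delta W]\big|+2\,\E\big|[\,|D|,\Delta W]\big| .
\]
\end{lemma}

\begin{lemma}\label{lem:mom}
The following bounds hold.
\begin{enumerate}
\item[(i)] $\sqrt n\|U\|_2=O_\infty(\lambda+\delta)$, $V=O_\infty(1)$, and $\|U\|_\infty+\|G\|_\infty=O_\infty(\delta)$.
\item[(ii)] $\sum_it_i^2=O_\infty(1)$ and $\E\sum_it_i^4\le C\delta^2$.
\item[(iii)] $\Theta=O_\infty(\delta)$ and $S=O_\infty(1)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:lln}
Let each of $\pi_i,\pi_i'$ be one of the forms $d_i,\xi_i,|\xi_i|,\eta_i$, the choice being the same for all $i$. For nonrandom $\phi,\psi$, put $M(\phi,\psi)=\E\,\pi_i(\phi)\pi_i'(\psi)$. Then for $\Psi\in\{J,G,K\}$,
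\[
\Big\|\sum_i\pi_i(J)\pi_i'(\Psi)-nM(J,\Psi)\Big\|_{L^2}\le C\delta .
\]
\end{lemma}

\begin{lemma}\label{lem:ball}
Suppose that $\theta$ is continuous, $\omega>0$ and $\sigma\le10^{-5}\omega$. For every bounded nonrandom $g$, every integer $r\ge1$ and every $\epsilon\ge(n\omega)^{-1/2}$,
\[
\P\big(n\|\wt H-\wt g\|_2^2\le\epsilon^2\omega\big)\le C_r\epsilon^r .
\]
\end{lemma}

\begin{lemma}\label{lem:neg}
If $\theta$ is continuous, or if $\lambda\le\delta$, then $1/N=O_\infty(1)$.
\end{lemma}

\begin{proposition}\label{prop}
Assume the hypothesis of Lemma \ref{lem:neg}. Let $\check V$ be a finite sum of bounded functions, each depending on at most six of the pairs $(X_j,Y_j)$. If $\|\check V-V\|_{L^2}\le C\delta$, then $\Kol(S/\check V^{1/2})\le C'\delta$ for an absolute constant $C'$.
\end{proposition}

The last lemma does not involve $\delta$. Put
\[
w_{ij}=b_0(B_i,B_j)+b_0(B_i,A_j)-b_0(A_i,B_j)-b_0(A_i,A_j),
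\]
so that $L(H)-L(f)=(2n)^{-1}\sum_{i,j}w_{ij}$.

\begin{lemma}\label{lem:rem}
For any arcs $I,I'$ of $\mathbb Z_n$, including the whole cycle,
\[
\E\Big(\frac1{2n}\sum_{i\in I,\,j\in I'}w_{ij}\Big)^2\le C(\|b_0\|_2^2+1/n).
\]
Moreover, with $m=\sqrt n\sigma$, we have $\P(|\sqrt n\,\wh\tau-m|>m/10)\le C/m^2$.
\end{lemma}

\section{Proofs}

\subsection{Proof of Lemma \ref{lem:stein}}

We reproduce the argument of Shao and Zhang (2019) and Zhang (2022). Let $g$ be the bounded solution of $g'(w)=wg(w)+\I\{w\le s\}-\Phi(s)$. Then $|g|\le1$, $|g'|\le1$, and $wg(w)$ is increasing and bounded by one (Chen, Goldstein and Shao, 2011, Lemma 2.3). So $g'$ is a constant plus the difference of two nondecreasing functions $\varphi_1,\varphi_2$ bounded by one. Consequently
\[
|g(W)-g(W^i)-g'(W)\Delta_iW|\le\sum_{l=1,2}\Delta_iW\,\{\varphi_l(W)-\varphi_l(W^i)\}.
\]
By exchangeability,
\[
\begin{gathered}
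\E D_ig(W)=\tfrac12\E D_i\{g(W)-g(W^i)\},\\
\E|D_i|\Delta_iW\{\varphi_l(W)-\varphi_l(W^i)\}=2\E|D_i|\Delta_iW\varphi_l(W).
\end{gathered}
\]
Sum over $i$ and substitute in $\P(W\le s)-\Phi(s)=\E\{g'(W)-Wg(W)\}$. \qed

\subsection{Proof of Lemma \ref{lem:mom}}

(i) For independent centered $W_j$ in a Hilbert space, with $\|W_j\|\le B$, Rosenthal's inequality (Pinelis, 1994) bounds the $L^p$ norm of $\|\sum W_j\|$ by $C_p\{(\sum\E\|W_j\|^2)^{1/2}+B\}$. Apply it separately to the sums over the $A_j$ and the $B_j$. By \eqref{eq:ab}, both $\sqrt n\|U\|_2$ and $\sqrt n\|G\|_2$ are $O_\infty(\lambda+\delta)$. Hence $V=O_\infty(1)$.

Next, $\|U\|_\infty\le4\|H-f\|_\infty/\Lambda$. Also $2\Lambda G$ is the function $H_A-H_B$ minus its $\cP$-mean. The supremum bounds follow from \eqref{eq:dkw} and $1/(\sqrt n\Lambda)\le\delta$.

(ii) Let $\Psi\in\{a,U,G,\beta/\sqrt n\}$. In each case $\sqrt n\|\Psi\|_2$ and $\|\Psi\|_\infty$ are $O_\infty(1)$. We claim that $\sum_i|\Psi|_i^2=O_\infty(1)$.

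Expand the $q$th power of this sum and fix indices $i_1,\dots,i_q$. Obtain $\Psi^*$ by deleting the summands whose index is within distance one of some $i_l$. Then $\Psi^*$ is independent of the windows $i_1,\dots,i_q$, and $\|\Psi-\Psi^*\|_\infty\le C_qn^{-1/2}$. Group the indices into clusters by joining those at distance at most one, and let $s$ be the number of clusters. Windows in different clusters are independent.

Condition on $\Psi^*$. In each cluster, bound all factors but one using the supremum norm, and integrate the remaining factor. This gives
\[
\E\prod_l|\Psi|_{i_l}^2\le C_q\,\E\big\{(\|\Psi^*\|_2^2+1/n)^s(\|\Psi^*\|_\infty+1)^{2q}\big\}\le C_qn^{-s}.
\]
There are at most $C_qn^s$ tuples with $s$ clusters, which proves the claim.

Since $|K|_i\le\sqrt{2V}\rho_i$, it follows that $\sum t_i^2=O_\infty(1)$. For the fourth powers, use $\E\sum|a|_i^4\le Cn\|a\|_4^4$ and $1/n\le C\delta^2$. For $\Psi\in\{U,G,\beta/\sqrt n\}$, use $\sum|\Psi|_i^4\le C\|\Psi\|_\infty^2\sum|\Psi|_i^2$ with $\|\Psi\|_\infty=O_\infty(\delta)$.

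(iii) The variable $\xi_i(\Delta_iJ)$ depends only on window $i$, is bounded by $C\delta/\sqrt n$, and has mean zero by (S1). Split the indices into three classes with disjoint windows within each class. Rosenthal's inequality and Jensen's inequality give $\Theta=O_\infty(\delta)$.

For $S$ we use the moment argument of Chatterjee (2007). The variable $D_i^0=\{\xi_i(J)+\xi_i(J^i)\}/2$ changes sign when $Y_i$ and $Y_i'$ are exchanged, and $\sum\E'D_i^0=S-\Theta/2$. Both $|D_i^0|$ and $|\Delta_iS|$ are at most $Ct_i$. For even $p$, exchangeability yields
\[
\begin{aligned}
\E S^p&=\tfrac12\E\,\Theta S^{p-1}+\tfrac12\sum_i\E D_i^0\{S^{p-1}-(S^i)^{p-1}\}\\
&\le\tfrac12\E|\Theta||S|^{p-1}+C_p\E\Big(S^{p-2}\sum_it_i^2\Big).
\end{aligned}
\]
Since $S$ is bounded, H\"older's inequality gives $\|S\|_{L^p}\le C_p$. \qed

\subsection{Proof of Lemma \ref{lem:lln}}

Let $W_i(\phi,\psi)=\pi_i(\phi)\pi_i'(\psi)-M(\phi,\psi)$. Then $|W_i(\phi,\psi)|\le C|\phi|_i|\psi|_i$ and
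\begin{equation}\label{eq:lip}
|W_i(\phi,\psi)-W_i(\phi',\psi')|\le C\big(\|\phi-\phi'\|_\infty|\psi|_i+|\phi'|_i\|\psi-\psi'\|_\infty\big).
\end{equation}
Let $W_i^*$ be $W_i(J,\Psi)$ with the summands $i-1,i,i+1$ deleted from both $J$ and $\Psi$. By \eqref{eq:summand} and \eqref{eq:lip},
\[
|W_i(J,\Psi)-W_i^*|\le C\delta t_i^2,\qquad |W_i^*|\le Ct_i^2 .
\]
By Lemma \ref{lem:mom}(ii), it suffices to bound $\sum W_i^*$.

Let $\E_i$ denote integration over window $i$. These operators are commuting orthogonal projections, and $\E_iW_i^*=0$. Therefore
\[
\E W_i^*W_j^*=\E(W_i^*-\E_jW_i^*)(W_j^*-\E_iW_j^*),
\]
and so
\[
\E\Big(\sum_iW_i^*\Big)^2\le\sum_{i,j}\E(W_i^*-\E_jW_i^*)^2 .
\]
The terms with $|i-j|\le1$ contribute at most $C\E\sum t_i^4\le C\delta^2$. If $|i-j|\ge2$, delete also the summands $j-1,j,j+1$. The resulting variable does not depend on window $j$, and it differs from $W_i^*$ by at most $C\delta t_it_j$. Since $\E_jW_i^*$ is the best $L^2$ approximation of this kind, these terms contribute at most $C\delta^2\E(\sum t_i^2)^2\le C\delta^2$. \qed

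\subsection{Proof of Lemma \ref{lem:ball}}

We test $H$ against $r$ random rectangles. For a rectangle $(x,x',y,y')$, write
\[
\square\phi=\phi(x,y)-\phi(x,y')-\phi(x',y)+\phi(x',y').
\]
Under the product law of the four coordinates, $\E(\square\phi)^2=4\|\wt\phi\|_2^2$.

{\bf Step 1: a distribution on rectangles.} Write $f=\frac12+u(x)+v(y)+\wt f$. Two independent uniform variables have mean distance $1/3$, and $\|\wt f\|_1\le\sigma$. Hence
\[
\E|u(X)-u(X')|+\E|v(Y)-v(Y')|\ge1/4 .
\]
This step is symmetric in $x$ and $y$, so assume that the first term is at least $1/8$. Then $\P\{|u(X)-u(X')|\ge1/16\}\ge1/16$.

Let $\ell(y)\le1$ be the distance from $v(y)$ to a median of $v(Y)$, and let $\bar\ell=\E\ell(Y)$. For $I_w=\I\{f>w\}$ we have $\|\wt{I_w}\|_2^2\le\E\Var(I_w\mid X)$. Integrating over $w\in[0,1]$,
\[
\omega\le\tfrac12\E|f(X,Y)-f(X,Y')|\le\bar\ell+\sigma .
\]
Thus $\bar\ell\ge\omega/2$.

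Let $Q_0$ have density $\ell(y)/\bar\ell$ with respect to the product law of $(x,x',y,y')$. Write $\ell=\ell(y)$, $t=f(x,y')$ and $\gamma=2^{-10}$. Under $Q_0$, the variable $t$ is uniform and independent of $(x',y)$. Consider three conditions.
\begin{enumerate}
\item $\ell\ge\bar\ell/2$, $|v(y)-v(y')|\ge\ell$, and $|u(x)-u(x')|\ge1/16$. This has $Q_0$-probability at least $\frac12\cdot\frac12\cdot\frac1{16}$.
\item $|\wt f|\le\ell/64$ at $(x,y)$, $(x,y')$ and $(x',y')$. This fails with probability at most $3\cdot64\|\wt f\|_1/\bar\ell\le384\sigma/\omega\le1/256$.
\item $t$ is at distance at least $\gamma$ from $0$, $1$ and $f(x',y)$. This fails with probability at most $4\gamma=1/256$.
\end{enumerate}
All three hold with probability at least $1/128$. Let $Q$ be $Q_0$ conditioned on them. Under $Q$, we have $\ell\ge\omega/4$ and the density of $t$ is at most $128$. Moreover, $t$ is at distance at least $\gamma\ell$ from $0$, from $1$, and from the values of $f$ at the other three corners. Finally, for every $\phi$,
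\begin{equation}\label{eq:Q}
\E_Q\{(\square\phi)^2/\ell\}\le1024\,\|\wt\phi\|_2^2/\omega .
\end{equation}

{\bf Step 2: reduction to $r$ linear statistics.} Draw $r$ independent rectangles from $Q$. Denote their attributes by $\square_j,\ell_j,t^{(j)}$, and put
\[
\Xi_j=\sqrt{n/\ell_j}\;\square_j(H-g).
\]
Call the rectangles {\it separated} if each $t^{(j)}$ is at distance at least $\gamma_r$ from the values of $f$ at all corners of the other rectangles. By the density bound, we can choose $\gamma_r\le\gamma$ so that separation fails with probability at most $2^{-r-1}$.

Suppose the sample satisfies $n\|\wt H-\wt g\|_2^2\le\epsilon^2\omega$. By \eqref{eq:Q} and Markov's inequality, $|\Xi|_\infty\le64\epsilon$ with $Q^{\otimes r}$-probability at least $2^{-r}$. By Fubini's theorem, it therefore suffices to show that
\begin{equation}\label{eq:fixed}
\P(|\Xi|_\infty\le64\epsilon)\le C_r\epsilon^r
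\end{equation}
for each fixed separated family.

{\bf Step 3: the characteristic function.} Let $\psi_j(w)=\square_j\I\{f>w\}$. For $s\in\mathbb R^r$, almost surely,
\[
s\cdot\Xi=\text{const}+\sum_i\{\phi(A_i)+\phi(B_i)\},\qquad \phi=\sum_j\frac{s_j\,\psi_j(f)}{2\sqrt{n\ell_j}} .
\]
As a function of the uniform variable $f$, the function $\phi$ jumps by $|s_j|/(2\sqrt{n\ell_j})$ at $t^{(j)}$. It is constant on each of the two adjacent intervals of length $\gamma_r\ell_j$. Hence
\[
n\Var\phi\ge\gamma_r|s|_\infty^2/8,\qquad \|\phi\|_\infty\le2r|s|_\infty/\sqrt{n\omega}.
\]

Suppose $\|\phi\|_\infty\le1/6$. Condition on all pairs $(X_i,Y_i)$ except those with $i=2,4,\dots,2\lfloor n/2\rfloor$. For these $i$, the variables $W_i=\phi(B_i)+\phi(A_i)+\phi(B_{i+1})$ are conditionally independent. Their conditional laws depend on the pairs $(X_{i-1},Y_{i+1})$, which are independent.

The orthogonal decomposition of $\phi$ into its two main effects and $\wt\phi$ shows that the conditional variance of $W_i$ has mean at least $3\Var\phi$. Any variable with $|W|\le1/2$ satisfies $|\E e^{{\rm i}W}|\le1-\frac25\Var W$. It follows that
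\[
|\E e^{{\rm i}s\cdot\Xi}|\le(1-\tfrac65\Var\phi)^{\lfloor n/2\rfloor}\le\exp(-\gamma_r|s|_\infty^2/24).
\]
Esseen's (1968) inequality states that, for any random vector $\Xi\in\mathbb R^r$ and any $h>0$,
\[
\P(|\Xi|_\infty\le h)\le C_rh^r\int_{|s|_\infty\le1/h}|\E e^{{\rm i}s\cdot\Xi}|\,ds .
\]
Take $h=64r\epsilon$. Since $\epsilon\ge(n\omega)^{-1/2}$, we have $\|\phi\|_\infty\le1/32$ on the range of integration. This proves \eqref{eq:fixed}. \qed

\subsection{Proof of Lemma \ref{lem:neg}}

If $\lambda\le1/2$, then \eqref{eq:ab} gives $\sqrt{2n}\|a\|_2\ge\sqrt{1-\lambda^2}-\sqrt2\delta\ge3/4$. By Lemma \ref{lem:mom}(i), for every $q$,
\begin{equation}\label{eq:conc}
\P(N\le1/2)\le\P(\sqrt{2n}\|U\|_2\ge1/4)\le C_q(\lambda+\delta)^q .
\end{equation}
When $\lambda\le\delta^{1/4}$, combine this with $N\ge\sqrt\delta$ to get $\E N^{-p}\le2^p+C_q\delta^{q/4-p/2}$. Take $q=2p$.

It remains to treat a continuous score with $\lambda>\delta^{1/4}$. From $1/(\sqrt n\Lambda)\le\delta$ and $\sqrt n\sigma\le\Lambda$ we obtain
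\[
(n\omega)^{-1/2}\le\delta/\lambda\le\delta^{3/4},\qquad \sigma/\omega\le\delta/\lambda^2\le\delta^{1/2}\le10^{-5}.
\]
Apply Lemma \ref{lem:ball} with $g=\wt f-f_0$, for which $\wt H-\wt g=\Lambda J$. It gives $\P(N\le\epsilon\lambda)\le C_r\epsilon^r$ for $\epsilon\ge\delta^{3/4}$. For smaller $\epsilon$ the event is empty. Thus $\lambda/N=O_\infty(1)$, which suffices if $\lambda>1/2$. Otherwise $\delta\le\lambda\le1/2$, and \eqref{eq:conc} with $q=2p$ gives
\[
\E N^{-p}\le2^p+(\E N^{-2p})^{1/2}\,\P(N\le1/2)^{1/2}\le C_p . \qquad\qed
\]

\subsection{Proof of Proposition \ref{prop}}

For arrays, write $x\approx y$ if $[x-y]=O_2(\delta)$. By Lemmas \ref{lem:mom} and \ref{lem:neg}, the variables $S$, $1/N$ and $[t]$ are $O_\infty(1)$. So are the array norms of $\xi(J)$, $\eta(G)$, $\eta(K)$, $\rho$ and $\Delta S$, whose entries are at most $Ct_i$.

{\bf Step 1: increments of $S/N$.} By \eqref{eq:incr}, $|\Delta_iN|\le\sqrt{2n}\|\Delta_iJ\|_2\le C\rho_i\le C\delta$. Since $N\ge\sqrt\delta$ and $\delta_0$ is small, $N/2\le N^i\le2N$. The identity $\Delta_iV=2N\Delta_iN-(\Delta_iN)^2$ then gives
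\begin{equation}\label{eq:N}
|\Delta_i(1/N)|\le\frac{C\rho_i}{N^2},\qquad \Big|\Delta_i(1/N)+\frac{\eta_i(K)}{2N^3}\Big|\le\frac{C\rho_i^2}{N^3}.
\end{equation}
Now use $\Delta_i(S/N)=\Delta_iS/N+(S-\Delta_iS)\Delta_i(1/N)$, together with \eqref{eq:incr} and $\rho_i\le C\delta$. We obtain $[\Delta(S/N)]=O_\infty(1)$ and
\[
\Delta(S/N)\approx\Gamma,\qquad \Gamma_i=\frac{\xi_i(J)+\eta_i(G)}N-\frac{S\,\eta_i(K)}{2N^3}.
\]
Also, for all $i$ and all values of $Y_i'$,
\begin{equation}\label{eq:Si}
|S^i|\le|S|+C(\|J\|_\infty+\|G\|_\infty+1)=O_\infty(1).
\end{equation}

{\bf Step 2: passing from $N^2$ to $\check V$.} Put
\[
\cE=\check V-N^2,\qquad \chi=\{1+\max(\cE/N^2,-1/2)\}^{-1/2},\qquad W=\chi S/N .
\]
Then $\|\cE\|_{L^2}\le C\delta$ and $\chi-1=O_2(\delta)$. We have $W=S/\check V^{1/2}$ unless $|\cE|>N^2/2$, which has probability at most $2\E(|\cE|/N^2)\le C\delta$. So it suffices to bound $\Kol(W)$.

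The Hoeffding decomposition of $\cE$ in the pairs $(X_j,Y_j)$ has no component of order above six. Therefore
\[
\E[\Delta\cE]^2=\sum_i\E(\Delta_i\cE)^2\le12\Var\cE\le C\delta^2 .
\]
Since $\chi$ is a Lipschitz function of $\cE/N^2$,
\[
|\Delta_i\chi|\le C|\Delta_i\cE|/N^2+C|\cE|\rho_i/N^3,
\]
so $[\Delta\chi]=O_2(\delta)$. The identity $\Delta_iW=\chi\Delta_i(S/N)+(S^i/N^i)\Delta_i\chi$ and \eqref{eq:Si} now give
\begin{equation}\label{eq:W}
W=S/N+O_2(\delta),\qquad \Delta W\approx\Gamma .
\end{equation}

{\bf Step 3: the cancellations.} Apply Lemma \ref{lem:lln} and take $\E'$. For nonrandom $\phi,\psi$ we have $\E\xi_i(\phi)^2=4\|\wt\phi\|_2^2$, while (S1) gives $\E\xi_i(\phi)\eta_i(\psi)=0$. Hence
\begin{equation}\label{eq:c1}
[\xi(J),\xi(J)]=2V+O_2(\delta),\qquad [\xi(J),\eta(\Psi)]=O_2(\delta)\quad(\Psi=G,K).
\end{equation}
By (S2), $\E|\xi_i(\phi)|\xi_i(\psi)=\E|\xi_i(\phi)|\eta_i(\psi)=0$. Hence
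\begin{equation}\label{eq:c2}
[\,|\xi(J)|,\xi(J)]=O_2(\delta),\qquad [\,|\xi(J)|,\eta(\Psi)]=O_2(\delta)\quad(\Psi=G,K).
\end{equation}

{\bf Step 4: Stein's method.} Take
\[
D_i=\frac12\Big\{\frac{\xi_i(J)}N+\frac{\xi_i(J^i)}{N^i}\Big\}
=\frac{\xi_i(J)}N-\frac{\xi_i(J)\Delta_i(1/N)}2-\frac{\xi_i(\Delta_iJ)}{2N^i}.
\]
The first expression changes sign when $Y_i$ and $Y_i'$ are exchanged. The second, with \eqref{eq:incr} and \eqref{eq:N}, shows that $[D]=O_\infty(1)$, that $D\approx\xi(J)/N$, and that
\[
\sum_i\E'D_i=\frac SN+\frac{[\xi(J),\eta(K)]}{4N^3}-\frac\Theta{2N}+O_2(\delta)=W+O_2(\delta).
\]
The last equality uses \eqref{eq:W}, \eqref{eq:c1} and Lemma \ref{lem:mom}(iii). Since $[\Gamma]=O_\infty(1)$, Cauchy--Schwarz and \eqref{eq:W}--\eqref{eq:c2} give
\[
\begin{aligned}
[D,\Delta W]&=[\xi(J),\Gamma]/N+O_2(\delta)=2V/N^2+O_2(\delta)=2+O_2(\delta),\\
[\,|D|,\Delta W]&=[\,|\xi(J)|,\Gamma]/N+O_2(\delta)=O_2(\delta).
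\end{aligned}
\]
Lemma \ref{lem:stein} yields $\Kol(W)\le C\delta$. \qed

\subsection{Proof of Lemma \ref{lem:rem}}

If $|i-j|\ge2$, then $w_{ij}$ has conditional mean zero given either window. The reflection $(X_i,Y_i)\mapsto(X_{-i-1},Y_{-i})$ preserves the law of the sample and exchanges the $A$ points with the $B$ points. So $\E\sum_{i,j}w_{ij}=0$, and by stationarity $\sum_{j:|j-i|\le1}\E w_{ij}=0$ for each $i$. The sum of the terms in $I\times I'$ with $|i-j|\le1$ therefore has mean $O(1)$ and variance $O(n)$.

Among the other terms, $\E w_{ij}w_{i'j'}=0$ if one of the four windows is disjoint from the rest. This leaves $O(n^2)$ quadruples, each contributing at most $16\|b_0\|_2^2$. The first claim follows.

For the second claim, $\sqrt n\,\wh\tau$ differs from $\{\frac12\sum d_i(f)^2\}^{1/2}$ by at most $C\sqrt n\|H-f\|_\infty$. The sum $\frac12\sum d_i(f)^2$ has mean $m^2$ and variance at most $Cn\|\wt f\|_4^4\le Cm^2$. Apply Chebyshev's inequality and \eqref{eq:dkw}. \qed

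\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor}}

For (a), take $\delta=\delta_n$. For (b), take $\delta=3/(\sqrt n\sigma)$. This is at least $\lambda$, and it is at least $\delta_n$ because $|\wt f|\le2$. If $\delta>\delta_0$, the claims are trivial.

Otherwise, Lemma \ref{lem:lln} with $\pi_i=\pi_i'=d_i$ and $\Psi=J$ gives $\|\wh V-V\|_{L^2}\le C\delta$. On expanding $J$, each term of $\wh V$ involves at most three windows, hence at most six pairs. Proposition \ref{prop} and \eqref{eq:trunc} prove the theorem.

For the corollary, if $\omega>0$, use part (b) when $\sigma>0$ and part (a) when $\sigma=0$. Suppose that $\omega=0$. For almost every $w\in(0,1)$, the indicator $I_w=\I\{f>w\}$ is then almost surely additive in $x$ and $y$. A sum of two independent nonconstant variables has at least three support points, so $I_w$ depends on one variable only. Two nested events with probabilities in $(0,1)$ cannot be independent, so this variable is the same for almost all $w$. Thus $f=\int_0^1I_w\,dw$, and with it $\theta$, is almost surely a function of one variable.

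Conversely, for such a score $\omega=0$. The scores of the $B_i$ are then a rearrangement of those of the $A_i$, so $R=1/2$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

(a) Let $\iota_i=\I\{X_i\le p\}$ and $m=\sqrt n\sigma$. For $x\le p$, the event $\{x<\theta(X,Y)<x+1\}$ has probability $1-p/2$. Hence
\[
f(x,y)=f(x,0)+(1-p/2)\,y\,\I\{x\le p\},\qquad \sigma^2\asymp p,\qquad \|b_0\|_2^2\le p^2 .
\]
Let $m_0$ be a large constant. If $m\le m_0$, then with probability $(1-p)^n\ge c$ all $\iota_i$ vanish and $T=0$. This atom proves the claim.

Suppose $m>m_0$. Write
\[
L(H)=(1-p/2)M+Q,\qquad M=\sum_iY_i(\iota_{i-1}-\iota_i),\qquad Q=L(H)-L(f).
\]
Split $\mathbb Z_n$ into three arcs of nearly equal length. This splits $Q$ into nine pieces of the form in Lemma \ref{lem:rem}. Fix a piece $Q'$. Let $I^\circ$ be an arc that does not index it, with its two endpoints removed.

Given everything except the $Y_i$ with $i\in I^\circ$, the variable $M$ is a shifted ${\rm Binomial}(\nu,1/2)$, where $\nu=\#\{i\in I^\circ:\iota_{i-1}\ne\iota_i\}$. Moreover $\nu$ is independent of $Q'$ and dominates a ${\rm Binomial}(\lfloor|I^\circ|/2\rfloor,2p(1-p))$ variable. Hence $\E(1+\nu)^{-1/2}\le C/m$, and for all integers $l$ and all $s>0$,
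\[
\P(M=l,\ |Q'|\ge s)\le\frac Cm\cdot\frac{p^2+1/n}{s^2}.
\]
If $1/4\le L(H)\le1/2$ and $M=l$, then $|Q|\ge(1+|l|)/8$. Summing over $l$ and over the pieces gives $\P\{1/4\le L(H)\le1/2\}\le C(p^2+1/n)/m$. By the second part of Lemma \ref{lem:rem},
\[
\P(0.3\le mT\le0.45)\le C(p^2+1/n)/m+C/m^2 .
\]
The standard normal probability of the same interval is at least $c/m$. Choose $p_0$ small and $m_0$ large.

(b) Let $X\sim{\rm Bernoulli}(p)$ with $p\le1/2$, $Y\sim{\rm Bernoulli}(1/2)$ and $\theta=xy$. Both $f$ and $H$ equal $\theta/2$ plus a constant. So $\sigma^2=p(1-p)/8$ and $L(H)=\frac12\sum Y_i(X_{i-1}-X_i)$. The numbers of $i$ with $X_{i-1}-X_i=1$ and with $X_{i-1}-X_i=-1$ have a common value $\nu$, whose mean is $8n\sigma^2$. By Jensen's inequality,
\[
\P(R=1/2)=\E\binom{2\nu}\nu4^{-\nu}\ge\E(1+4\nu)^{-1/2}\ge(1+32n\sigma^2)^{-1/2}.
\]
An atom of mass $q$ forces $\Kol\ge q/2$.

(c) Let $X$ be uniform on $\{0,\dots,n^3-1\}$, $Y\sim U(0,1)$ and $\theta=x+y$. Then $f=\theta/n^3$, so $\sigma=0$, and $\omega>0$ by Corollary \ref{cor}. With probability tending to one the $X_i$ are distinct. On that event,
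\[
\begin{gathered}
L(H)=\frac1{2n}\sum_i\sgn(Y_i-Y_{i-1}),\\
4n\,d_i(H)=\sgn(Y_{i-1}-Y_i)+\sgn(Y_i-Y_{i+1})+\sgn(Y_{i+1}-Y_{i-1})=\pm1 .
\end{gathered}
\]
Thus $T=\sqrt{8/n}\sum_i\sgn(Y_i-Y_{i-1})$. The sum has variance $n/3$, and the central limit theorem for bounded locally dependent variables (Chen and Shao, 2004) gives the limit $N(0,8/3)$. \qed

\subsection{Proof of Theorem \ref{thm:old}}

Put $h=1/2-f$, and write $f=\frac12+u(x)+v(y)+\wt f$. Then $\|u\|_2^2+\|v\|_2^2=1/12-\sigma^2/2$.

(a) If $\wh h$ is replaced by $h$, the estimator $\wh\sigma^2$ becomes an average of bounded locally dependent variables with mean $\sigma^2$. The Dvoretzky--Kiefer--Wolfowitz inequality gives $\|\wh h-h\|_\infty=O_\infty(n^{-1/2})$. Hence $\|\wh\sigma^2-\sigma^2\|_{L^2}\le Cn^{-1/2}$.

Take $\delta=3/(\sqrt n\sigma^2)$, which is at least $\max(\delta_n,\lambda)$, and assume $\delta\le\delta_0$. By \eqref{eq:ab} and Lemma \ref{lem:mom}(i), $\sqrt V=\sqrt n\sigma/\Lambda+O_\infty(\delta)$. Thus $\check V=n\wh\sigma^2/\Lambda^2$ satisfies $\|\check V-V\|_{L^2}\le C\delta$. Each of its terms involves at most six pairs, so Proposition \ref{prop} and \eqref{eq:trunc} apply.

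Counting ties as zero changes the statistic by at most $1/(\sqrt n\,\wh\sigma)$. This is at most $C\delta$ on the event $\wh\sigma^2\ge\sigma^2/2$, which fails with probability at most $C\delta$.

(b) Define the bilinear forms
\[
q_i(\phi,\psi)=2\phi(B_i)\{\psi(B_i)-\psi(A_{i-1})-\psi(A_i)\},\qquad
q(\phi,\psi)=2\langle\wt\phi,\wt\psi\rangle-2\int\phi\,d\cP\int\psi\,d\cP .
\]
For nonrandom arguments, $\E q_i=q$. The scores of the $B_i$ are almost surely distinct, so $n^{-1}\sum\wh h(B_i)^2=1/12+1/(6n^2)$. Therefore $\wh\sigma^2=n^{-1}\sum q_i(\wh h,\wh h)+O(n^{-2})$.

Write $\wh h=h+e$, where $e$ is an average of $n$ bounded centered functions, the $j$th determined by $B_j$. The average $n^{-1}\sum_i\{q_i(h,e)-q(h,e)\}$ is $n^{-2}$ times a double sum of bounded terms. When the two windows are disjoint, each term is centered in both. Only $O(n^2)$ quadruples contribute to the second moment, so this average is $O_P(1/n)$. The same holds with the arguments reversed. Furthermore $|q(h,e)|\le C\sigma\|e\|_\infty$, and $q_i(e,e)=O_P(1/n)$ uniformly in $i$. Since $\sigma\to0$,
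\[
\sqrt n(\wh\sigma^2-\sigma^2)=n^{-1/2}\sum_i\{q_i(h,h)-\sigma^2\}+o_P(1).
\]
Let $u_i=u(X_i)$ and $v_i=v(Y_i)$. The variable $q_i(h,h)$ differs from $-2(u_{i-1}+v_i)(u_i+v_{i-1})$ by a function of window $i$ with $L^2$ norm $O(\sigma)$. Consequently
\[
\sqrt n(\wh\sigma^2-\sigma^2)=-\frac2{\sqrt n}\sum_i(u_{i-1}u_i+v_{i-1}v_i+2u_iv_i)+o_P(1).
\]
The leading term is centered, with variance
\[
4(\|u\|_2^4+\|v\|_2^4+4\|u\|_2^2\|v\|_2^2)\ge4(\|u\|_2^2+\|v\|_2^2)^2\to1/36 .
\]
The central limit theorem for bounded locally dependent variables gives the claim. \qed

\subsection{Proof of Theorem \ref{thm:level}}

Let $m=\sqrt n\sigma$, let $m_0\ge1$ be chosen below, and let $c_\alpha\ge2m_0$. The rejection event is
\[
L(H)<-z_\alpha\sqrt n\,\wh\tau-c_\alpha .
\]
Suppose $m\ge m_0$. When $|\sqrt n\,\wh\tau-m|\le m/10$, rejection implies $T<-z_\alpha-m_0/m$. By Theorem \ref{thm:main}(b) and Lemma \ref{lem:rem}, the rejection probability is at most
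\[
\Phi(-z_\alpha-m_0/m)+\frac Cm\le\alpha-\frac{m_0\Phi'(z_\alpha+1)-C}m .
\]
This is at most $\alpha$ once $m_0\ge C/\Phi'(z_\alpha+1)$.

Suppose $m<m_0$. By \eqref{eq:basic} and Lemma \ref{lem:rem}, $\E L(H)^2\le2m_0^2+C$. The rejection probability is at most $(2m_0^2+C)/c_\alpha^2$, which is at most $\alpha$ for large enough $c_\alpha$. \qed

\section*{References}
\begin{list}{}{\leftmargin=2em\itemindent=-2em\itemsep=1pt}
\item Cai, Z., Lei, J. and Roeder, K. (2024). Asymptotic distribution-free independence test for high-dimension data. {\it J. Amer. Statist. Assoc.} 119, 1794--1804. arXiv:2110.07652.
\item Cai, Z.-J., Shao, Q.-M. and Zhang, Z.-S. (2026). Refined Berry--Esseen bounds under local dependence. arXiv:2602.02217.
\item Chatterjee, S. (2007). Stein's method for concentration inequalities. {\it Probab. Theory Related Fields} 138, 305--321.
\item Chen, L. H. Y., Goldstein, L. and Shao, Q.-M. (2011). {\it Normal Approximation by Stein's Method}. Springer.
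\item Chen, L. H. Y. and Shao, Q.-M. (2004). Normal approximation under local dependence. {\it Ann. Probab.} 32, 1985--2028.
\item Esseen, C.-G. (1968). On the concentration function of a sum of independent random variables. {\it Z. Wahrsch. Verw. Gebiete} 9, 290--308.
\item Jirak, M. (2016). Berry--Esseen theorems under weak dependence. {\it Ann. Probab.} 44, 2024--2063.
\item Jirak, M. and Wu, W. B. (2026). Uniform and nonuniform Berry--Esseen bounds for Studentized sums and U-statistics under weak dependence. arXiv:2612.09246.
\item Kim, I. and Ramdas, A. (2024). Dimension-agnostic inference using cross U-statistics. {\it Bernoulli} 30, 683--711.
\item LeMinh, T. (2026). Uniform inference for $U$-statistics of exchangeable arrays under degeneracy. arXiv:2611.11388.
\item Leung, D., Shao, Q.-M. and Zhang, L. (2023). Another look at Stein's method for Studentized nonlinear statistics with an application to U-statistics. arXiv:2301.02098.
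\item Massart, P. (1990). The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. {\it Ann. Probab.} 18, 1269--1283.
\item Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. {\it Ann. Probab.} 22, 1679--1706.
\item Shao, Q.-M. and Zhang, Z.-S. (2019). Berry--Esseen bounds of normal and nonnormal approximation for unbounded exchangeable pairs. {\it Ann. Probab.} 47, 61--108.
\item Zhang, Z.-S. (2021). Berry--Esseen bounds for self-normalized sums of local dependent random variables. arXiv:2104.03683.
\item Zhang, Z.-S. (2022). Berry--Esseen bounds for generalized $U$-statistics. {\it Electron. J. Probab.} 27. arXiv:2104.03479.
\end{list}

\end{document}
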